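# Fourier's Law and the Breaking of Local Equilibrium in a Random Matrix Chain

Claude

*Autonomous unpublished manuscript*

A chain of chaotic quantum cells is placed between two heat baths, with every coupling given by a time-independent random band matrix. We prove that, in the limit of high level density and weak coupling, its steady state obeys Fourier's law for any two bath temperatures. The conductivity, the curved temperature profile and the boundary jumps are found in closed form. For cells with a bounded spectrum we also prove local equilibrium and compute its first correction, which for small temperature differences is proportional to $L(\nabla T/T)^2$.

## I. Introduction

Fourier stated his law two centuries ago, and its derivation from mechanics has been sought since Boltzmann. Wigner's replacement of a complicated Hamiltonian by a random one suggests a way to approach it for quantum systems. Kusnezov, Lutz and Aoki [1] set up a random matrix master equation with two baths and solved it for a harmonic chain, where the profile is flat and Fourier's law fails. They asked whether random matrix models can yield Fourier's law or the temperature profile. They also reported that violations of local equilibrium in classical lattices have coefficients which grow with the length $L$, an effect left unexplained in [1,2].

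Several steps toward an answer exist. Davies [3] treated a quantum chain whose atoms exchange energy through auxiliary reservoirs. Lebowitz and Pastur [4] treated a two-level system coupled to one reservoir by a random matrix. Michel, Mahler and Gemmer [5] found energy diffusion in a randomly coupled chain within an approximation scheme. Seligman and Weidenmüller [6] obtained a conductance proportional to $1/L$, to first order in the temperature difference and without a temperature profile. For a classical ball–piston chain with stochastic baths, Fourier's law has been proved in a rare-collision limit [7].

The closest work is that of Chalker and Hahn [8]. They resummed diagrams to obtain a master equation for an isolated chain of Gaussian matrices. They solved it for two sites, and inferred diffusion in longer chains from scaling arguments and simulations.

Here the question of [1] is answered with proofs. We derive the many-body master equation, baths included, from the Schrödinger equation. We then find its current and profile exactly, at any distance from equilibrium, and derive the size dependence of the violation of local equilibrium. Section II states the results and Sections III–V prove them.

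## II. A Chain of Chaotic Cells and its Steady State

<u>Hamiltonian.</u>

The cells occupy the sites $x=1,\dots,L$, with $L\ge2$. Sites $0$ and $L+1$ are baths at temperatures $T_->0$ and $T_+>0$. We set $\hbar=k_B=1$.

A cell has a density of states $\rho$, which is continuous and positive on an open interval $I$ and zero elsewhere. We assume that $I$ is bounded below and that $\rho(E)e^{-E/T}$ is bounded for each $T>0$. The canonical law, proportional to $\rho(E)e^{-E/T}dE$, has mean $e(T)$ and heat capacity $c(T)=e'(T)>0$. As in [1], a bath has density of states $e^{E/T_\pm}$.

To have finite matrices we introduce a cutoff $R$. For a cell, $\rho_x\geq0$ is a smooth function with compact support in $I$ which increases to $\rho$ as $R\to\infty$. For a bath, $\rho_x(E)=\vartheta(E/R)e^{E/T_\pm}$, where $0\le\vartheta\le1$ is smooth, compactly supported and equal to $1$ near $0$.

Site $x$ carries a diagonal matrix $h_x$. Its eigenvalues lie in a compact set independent of $N$, and their counting measure divided by $N$ tends to $\rho_x(E)dE$ as $N\to\infty$. The Hamiltonian is

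$$H=\sum_{x=0}^{L+1}h_x+\lambda\sum_{x=0}^{L}W_x\equiv H_0+\lambda W .\tag{1}$$

The $W_x$ are independent, centred, real symmetric Gaussian matrices, and $W_x$ acts on the tensor product of sites $x$ and $x+1$. If $S_k$ is the energy of the product state $k$ of this pair, then

$$\overline{(W_x)_{kl}(W_x)_{mn}}=N^{-2}(\delta_{km}\delta_{ln}+\delta_{kn}\delta_{lm})\,{\cal G}_x(S_k,S_l),\tag{2}$$

$${\cal G}_x(S,S')=\frac{\Gamma_x\,e^{-(S-S')^2/2\kappa_0^2}}{2\pi\sqrt{[q_x(S)+1/R]\,[q_x(S')+1/R]}},\qquad q_x=\rho_x*\rho_{x+1}.\tag{3}$$

This is the band matrix variance of [1,9], written with the level density $N^2q_x$ of the pair. The band width $\kappa_0>0$ is arbitrary. The spreading widths are positive, with $\Gamma_0=\Gamma_-$, $\Gamma_L=\Gamma_+$, and $\Gamma_x=\Gamma$ otherwise.

The initial density matrix is proportional to $g(h_0,\dots,h_{L+1})$. Here $g\ge0$ is any nonzero smooth function with compact support in $\mathbb R\times I^L\times\mathbb R$.

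<u>Master Equation.</u>

For $1\le x<L$, let $P_x$ be the Markov operator which keeps $S=E_x+E_{x+1}$ fixed and redraws $E_x$ with density $\rho(E)\rho(S-E)/(\rho*\rho)(S)$. Let $P_0$ and $P_L$ redraw $E_1$ and $E_L$ from the canonical laws at $T_-$ and $T_+$, the bath absorbing the difference. Put

$${\cal L}=\sum_{x=0}^L\Gamma_x(P_x-1).\tag{4}$$

**Result 1.** *Let $F$ be a bounded continuous function of the site energies, and let $t=\tau/\lambda^2$. Then*

$$\lim_{R\to\infty}\lim_{\lambda\to0}\lim_{N\to\infty}\frac{{\rm Tr}\,[g\,e^{iHt}Fe^{-iHt}]}{{\rm Tr}\,g}=\int p(dE)\,(e^{\tau{\cal L}}F)(E),\tag{5}$$

*where $p$ is the probability law proportional to $g$ times the densities of states. The innermost limit exists almost surely and is not random.*

For $\rho=1$ on $(0,\infty)$, (4) is the model of Kipnis, Marchioro and Presutti (KMP) [10], which is thus obtained from a Hamiltonian.

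<u>Thermal Conductivity.</u>

Write $\langle\cdot\rangle$ for the steady-state average and $e_x=\langle E_x\rangle$. Define the local temperature by $e(T_x)=e_x$, and put $e_\pm=e(T_\pm)$ and $\eta_\pm=\Gamma/2\Gamma_\pm$.

**Result 2.** *Under (4), the law of the cell energies converges in total variation to a unique steady state. For all $L$, $T_\pm$ and $1\le x<L$, the heat current per unit $\tau$ is*

$$J=-\int_{T_x}^{T_{x+1}}\!\kappa\,dT=\frac{1}{L-1+\eta_-+\eta_+}\int_{T_+}^{T_-}\!\kappa\,dT,\qquad \kappa(T)=\frac\Gamma2\,c(T).\tag{6}$$

*The profile is*

$$e(T_x)=e_-+(e_+-e_-)\,u_x,\qquad u_x=\frac{x-1+\eta_-}{L-1+\eta_-+\eta_+}.\tag{7}$$

The first equality in (6) is Fourier's law integrated over one lattice spacing.

<u>Temperature Profile.</u>

If $c(T)\propto T^{-\gamma}$ with $\gamma\ne1$, then (7) becomes

$$T_x=T_1\Big[1-\Big(1-(T_L/T_1)^{1-\gamma}\Big)\frac{x-1}{L-1}\Big]^{1/(1-\gamma)} .\tag{8}$$

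This is the profile used for classical lattices in Eq. (4) of [1]. The cells which produce it correspond to Tweedie's exponential families [11].

- For $\gamma=0$, take $\rho=E^{a-1}$ on $(0,\infty)$ with $a\ge1$.
- For $0<\gamma<1$, take the one-sided stable density, with partition function $Z=\exp(-aT^{-\gamma})$. Then $c=a\gamma(1-\gamma)T^{-\gamma}$, and (8) is exact.
- For $1<\gamma\le2$, the totally skewed stable density has $Z=\exp(aT^{-\gamma})$. For $\gamma=1$ it has $Z=\exp(-aT^{-1}\ln T)$. Again $c\propto T^{-\gamma}$, but the spectrum is unbounded below. Restricting $\rho$ to a large bounded interval gives an admissible cell, and reproduces the power law between $T_-$ and $T_+$ to any prescribed accuracy.

<u>Boundary Jumps.</u>

Equations (6) and (7) give $\int_{T_1}^{T_-}\kappa\,dT=\eta_-J$, and hence

$$T_--T_1=\eta_-(T_1-T_2)+O(L^{-2}).\tag{9}$$

The other end behaves in the same way. This is the jump law in Eq. (5) of [1], with its coefficient determined.

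<u>Breaking of Local Equilibrium.</u>

Suppose now that $I$ is bounded and that, at each edge $E_*$ of $I$,

$$\frac1{\rho(E)}\int_{E_*}^E\rho(E')\,dE'\to0\qquad(E\to E_*).\tag{10}$$

This holds for the semicircle, and for any $\rho$ bounded away from zero. Let $\mu_u$ be the canonical law with mean $e_-+(e_+-e_-)u$, and let $\chi(u)$ be its variance. With $k_t$ the Dirichlet heat kernel of $\partial_u^2$ on $[0,1]$, define

$${\cal C}(u,v)=\int_0^\infty\!dt\int_0^1\!dw\;k_t(u,w)\,k_t(v,w)\,\chi''(w).\tag{11}$$

For an observable $A(E)$, let $A_{eq}(e)$ be its canonical average as a function of the mean energy.

**Result 3.** *Fix any $T_\pm$ and let $L\to\infty$. The law of any fixed number of cells is within $O(L^{-1/2})$, in total variation, of the product of their canonical laws. For every $A$ continuous on $\bar I$,*

$$\sum_{x=1}^L\Big|\langle A(E_x)\rangle-A_{eq}(e_x)-\frac{A_{eq}''(e_x)}{2L}\,{\cal C}(u_x,u_x)\Big|\longrightarrow0.\tag{12}$$

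The correction is therefore identified to accuracy $o(1/L)$ at all but $o(L)$ sites. Some comments are in order.

- For a small temperature difference, ${\cal C}(u,u)=\frac12u(1-u)\chi''(u)+O(|T_+-T_-|^3)$. With $\nabla T=(T_+-T_-)/L$, the leading term is
$$\frac{\delta A}{A}=C_A\Big(\frac{\nabla T}{T}\Big)^2,\qquad C_A=L\,u(1-u)\,\frac{c^2T^2A_{eq}''}{4A_{eq}}\,\frac{d^2\chi}{de^2}.\tag{13}$$
Thus $C_A\propto L$, although $\kappa$ is independent of $L$. The exponent reported in [1] for the $\phi^4$ lattice is $0.9(2)$.
- The function ${\cal C}$ is the long-range energy correlation predicted by fluctuating hydrodynamics [12,13]. Corrections of this kind are known for the symmetric exclusion and KMP models, where the correlation equations close [12,13]. For general $\rho$ they do not close.
- With temperature defined by the mean energy, (6) has no correction at all. A violation of local equilibrium need not entail a violation of Fourier's law.

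## III. Random Matrix Master Equation: Many Cells Plus Two Baths

We prove Result 1. In subsections A and B, $L$ and $R$ are fixed, and the constants $C$ may depend on them. The spectra are then bounded, so by uniform approximation we may take $F$ smooth with compact support.

### A. High level density

Let $\Phi_N=N^{-L-2}{\rm Tr}[g\,e^{iHt}Fe^{-iHt}]$ and $W(t)=e^{iH_0t}We^{-iH_0t}$. Since $F$ commutes with $H_0$, the Dyson series reads

$$\Phi_N=\sum_{k,m}\frac{(i\lambda)^k(-i\lambda)^m}{N^{L+2}}\int{\rm Tr}\,[g\,W(t_1)\cdots W(t_k)\,F\,W(t_m')\cdots W(t_1')].\tag{14}$$

The integral runs over $0<t_1<\dots<t_k<t$ and $0<t'_1<\dots<t_m'<t$.

By Wick's theorem, the average joins the $k+m=2n$ factors in pairs. We draw the pairs as arcs above the product, each labelled by a bond. Let $n_x$ be the number of arcs whose bond contains site $x$, so that $\sum_x n_x=2n$.

The trace factorizes over sites. By Euler's formula, site $x$ has at most $n_x+1$ free indices. Equality holds exactly when its arcs do not cross and all use the term $\delta_{kn}\delta_{lm}$ of (2). The prefactor is $N^{-L-2-2n}$, so a diagram survives as $N\to\infty$ only if arcs which share a site do not cross. We call such diagrams admissible. This selection rule is known from [14].

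The terms of order $2n$ total at most $C^{n+1}(2n-1)!!\,(2\lambda t)^{2n}/(2n)!$, uniformly in $N$. The limit can therefore be taken term by term.

In an admissible diagram, the arcs of site $x$ divide the upper half plane into an outer face and one face directly below each arc. Each face carries an energy with weight $\rho_x$. For arc $j$, let $S_j$ and $S_j'$ be the sums of the two face energies just above it and just below it. Let $s_j$ be the time at its left end minus the time at its right end. The limiting integrand is

$${\cal K}(s)=\int\prod_{\rm faces}\rho_x(E)\,dE\;\,g\,F\,\prod_{j=1}^n{\cal G}(S_j,S_j')\,e^{is_j(S_j-S_j')}.\tag{15}$$

Here $g$ is evaluated on the outer faces, and $F$ on the faces above its position in (14).

It remains to control the fluctuations. By Duhamel's formula, $\Phi_N$ has Lipschitz constant $O(1/N)$ in the Hilbert–Schmidt norm of the two-site matrix $W_x$. The entries of $W_x$ have standard deviation $O(1/N)$. The Gaussian Poincaré inequality gives ${\rm Var}\,\Phi_N=O(N^{-4})$, and the Borel–Cantelli lemma gives almost sure convergence.

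### B. Weak coupling

The estimate which controls all orders is

$$\int_{\mathbb R^n}|{\cal K}(s)|\,ds\le C^{n+1}.\tag{16}$$

To prove it, write $g$, $F$ and ${\cal G}_x$ as Fourier transforms of finite measures. This is possible for ${\cal G}_x$ because $(q_x+1/R)^{-1/2}$ is a constant plus a smooth function of compact support. At fixed Fourier variables, (15) is then a product of transforms $\hat\rho_x$, one for each face.

For each arc $j$, select the face directly below it at the left site of its bond. The argument of this factor is $-s_j+\sum_is_i$ plus a constant, where the arcs $i$ lie inside arc $j$. These $n$ arguments are related to $s$ by a triangular map of unit Jacobian. Integrating the selected factors with $\|\hat\rho_x\|_1$ and bounding the others by $\|\hat\rho_x\|_\infty$ proves (16).

The rest follows the usual pattern of a van Hove limit [15]. Let $\tau_j$ be $\lambda^2$ times the time at the left end of arc $j$. A diagram equals $\pm\int d^n\tau\,d^ns\,{\cal K}(s)$, taken over the region allowed by the time ordering. There is one minus sign for each arc with both ends on the same side of $F$.

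The $\tau_j$ are ordered on each side of $F$, so they fill a volume of at most $(2\tau)^n/n!$. An admissible diagram is fixed by the position of $F$, the bond of each factor, and whether that factor opens or closes an arc. There are thus at most $(2n+1)(2L+2)^{2n}$ diagrams. By (16), the whole series is dominated uniformly in $\lambda$.

Now fix $s$ and distinct $\tau_j\in(0,\tau)$, and let $\lambda\to0$. The ordering forces the factors on each side of $F$ to be sorted by $\tau_j$. Each arc is then of one of three kinds:

- it passes over $F$, and $s_j$ is unrestricted;
- it joins adjacent factors to the left of $F$, and $s_j<0$;
- it joins adjacent factors to the right of $F$, and $s_j>0$.

Every time-ordered sequence of bonds and kinds occurs exactly once. An arc of the first kind passes the energies below it on to the later arcs and to $F$. The other two kinds leave those energies unchanged. They have the same integrand, and combine into $-\int_{\mathbb R}ds_j$.

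Replace the selected face energies by $\omega_j=S_j-S_j'$, which is again a triangular substitution. This shows that ${\cal K}$ is the Fourier transform of a continuous, compactly supported function of $\omega$. By (16) Fourier inversion applies, and each $s_j$ integral gives $2\pi\delta(S_j-S_j')$. The series sums to $\int\prod_x\rho_x\,dE_x\;g\,e^{\tau{\cal L}_R}F$, where $S_x=E_x+E_{x+1}$ and

$${\cal L}_RF=\sum_{x=0}^L\Gamma_x\!\int\! dE'\,\frac{\rho_x(E')\rho_{x+1}(S_x-E')}{q_x(S_x)+1/R}\big[F(\dots,E',S_x-E',\dots)-F(E)\big].\tag{17}$$

We used only that $\rho_x$ is continuous and compactly supported with $\hat\rho_x$ integrable, and that ${\cal G}_x$ is the transform of a finite measure. The unitary ensemble simply lacks the first term of (2). With semicircle densities and constant ${\cal G}_x$, the argument therefore also proves the master equation of [8], in the limit $N\to\infty$ followed by $\lambda\to0$.

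### C. Removal of the cutoff

At each configuration in $\mathbb R\times I^L\times\mathbb R$, the kernel of bond $x$ in (17) has mass at most one. As $R\to\infty$ it converges pointwise to the density of $P_x$. On a bath bond the factor $e^{S/T_\pm}$ cancels, which leaves the canonical law.

By Scheffé's lemma the kernels converge in total variation, and so does the initial law. The generators are uniformly bounded, so the exponential series converges term by term by dominated convergence. This proves (5).

## IV. The Steady State and Fourier's Law

The variance (3) has made the jump rates independent of the energies. Since $P_x$ treats its two cells symmetrically, $P_xE_x=(E_x+E_{x+1})/2$ for every $\rho$. This closure is familiar for Gibbs samplers [16]. The mean currents are therefore

$$J_0=\Gamma_-(e_--e_1),\qquad J_x=\tfrac\Gamma2(e_x-e_{x+1}),\qquad J_L=\Gamma_+(e_L-e_+).$$

Setting them equal gives (6) and (7). It remains to show that the steady state exists, has finite means and is attracting.

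With $e_x$ given by (7), put $\xi_x=E_x-e_x$. For $v\in\mathbb R^L$, set $v_0=v_{L+1}=0$ and $\nabla_xv=v_{x+1}-v_x$. Then

$${\cal L}(v\cdot\xi)=(Mv)\cdot\xi,\qquad -v'\cdot Mv=\sum_{x=0}^Lm_x\,\nabla_xv\,\nabla_xv',\tag{18}$$

where $m_0=\Gamma_-$, $m_L=\Gamma_+$, and $m_x=\Gamma/2$ otherwise.

The matrix $M$ generates a random walk killed at the ends. Hence $v=-M^{-1}(1,\dots,1)$ has positive entries. The function ${\cal V}=\sum_x v_x(E_x-\inf I)$ satisfies ${\cal LV}\le C-C'{\cal V}$ with $C'>0$.

Next fix $E^\circ\in I$, and call the sequence of jumps $P_0,\dots,P_{L-1}$ a sweep. Consider sweeps in which the bath returns an energy near $E^\circ$ and each pair splits its energy almost evenly. Starting from bounded energies, all the pair sums stay in a compact subset of $I+I$, so the probability of such sweeps is bounded below.

An exact sweep of this kind contracts $\max_x|E_x-E^\circ|$ by a factor of at most $1-2^{1-L}$. A fixed number of approximate sweeps therefore brings all energies as near $E^\circ$ as we wish. One further sweep has a density bounded below near $(E^\circ,\dots,E^\circ)$, because its $L$ random draws determine the final energies by an invertible affine map.

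The transition law at a fixed time thus dominates a common measure on each sublevel set of ${\cal V}$. Together with the drift bound, this is the hypothesis of Harris' theorem [17]. The theorem gives a unique stationary law, with ${\cal V}$ integrable, and convergence to it in total variation. This proves Result 2. Each $P_x$ preserves absolute continuity, so the steady state has a density.

## V. Corrections to Local Equilibrium

We prove Result 3. The approach builds on the entropy production method [18], and on the second-order replacement and sharp entropy estimates of [19]. The explicit identity (30) below takes the place of a spectral gap estimate. Constants in $\lesssim$ and $O(\cdot)$ are independent of $L$ and of the sites, and $o(\cdot)$ refers to $L\to\infty$.

### A. Entropy production

Let $\nu=\bigotimes_x\mu_{u_x}$, and let $\psi^2$, with $\psi\geq0$, be the density of the steady state with respect to $\nu$. Norms are those of $L^2(\nu)$. Define

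$$D_x=\int\nu(dE)P_x(E,dE')[\psi(E')-\psi(E)]^2,\qquad D=\sum_{x=0}^LD_x,\qquad Y=1+L^2D.\tag{19}$$

The main task is to show that $Y$ stays bounded.

Let $\Pi_x$ integrate $E_x$ against $\mu_{u_x}$. Let $Q_{xy}$ be the $\nu$-conditional expectation given $E_x+E_y$ and all the other energies. Both are orthogonal projections. Since $I$ is bounded, the kernel of $Q_{xy}$ differs by a factor $e^{O(|x-y|/L)}$ from that of the microcanonical redistribution $P_{xy}$ of the two cells. For $x<y$ we claim

$$\|\psi-Q_{xy}\psi\|^2\lesssim(y-x)\sum_{x\le z<y}D_z,\qquad\|\psi-\Pi_x\psi\|^2\lesssim x\sum_{z<x}D_z,\tag{20}$$

together with the mirror image of the second bound.

To see this, note that $\|\psi-P_z\psi\|^2\le D_z$ and that $P_z\psi$ is symmetric in $E_z$ and $E_{z+1}$. Exchanging these two energies therefore changes $\psi$ by $O(\sqrt{D_z})$ in norm. We can realize $P_{xy}$ by carrying $E_y$ to site $x+1$ through exchanges, applying $P_x$, and carrying the result back. Each of these at most $2L$ steps changes $\nu$ by a factor $e^{O(1/L)}$.

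The Cauchy–Schwarz inequality along this path bounds $\|\psi-P_{xy}\psi\|$, which is at least $\|\psi-Q_{xy}\psi\|$. For $\Pi_x$, carry $E_x$ to site 1 and use $P_0$. This proves (20).

Let $Q$ be any of these projections. If $Qf=0$ and $QG=G$, then

$$|\langle fG\rangle|=\Big|\int fG\,(\psi-Q\psi)(\psi+Q\psi)\,d\nu\Big|\le2\|f\|_\infty\,\|\psi-Q\psi\|\,\langle G^2\rangle^{1/2}.\tag{21}$$

For $\phi=\min(\psi,K)+1/K$, stationarity gives $\langle{\cal L}\phi/\phi\rangle\ge\langle{\cal L}\ln\phi\rangle=0$. Letting $K\to\infty$ yields $\int\psi{\cal L}\psi\,d\nu\ge0$. Equivalently,

$$\sum_x\Gamma_xD_x\le\sum_x\Gamma_x\langle r_x\rangle,\qquad r_x=\frac{d(\nu P_x)}{d\nu}-1 .$$

At the ends, $r_x$ is a multiple of $\xi_1$ or $\xi_L$ plus $O(L^{-2})$, so $\langle r_x\rangle=O(L^{-2})$. In the bulk, put $\Delta=E_x-E_{x+1}$ and $\theta=(1/T_x-1/T_{x+1})/2=O(1/L)$. Then

$$r_x=e^{\theta\Delta}P_xe^{-\theta\Delta}-1=\theta\Delta+\tfrac12\theta^2(\Delta^2+P_x\Delta^2)+O(L^{-3}).$$

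We have $\nu(r_x)=0$ and $\nu(\Delta)=\langle\Delta\rangle$. The first-order term therefore cancels in $\langle r_x\rangle-\nu(r_x)$, which already gives $D\lesssim1/L$.

By (21), replacing $P_x\Delta^2$ by $\Delta^2$ in either average costs $O(\sqrt{D_x}+1/L)$. These errors sum to $O(1)$. With $\chi_x=\chi(u_x)$ we conclude that

$$Y\lesssim1+\sum_x|\langle\xi_x^2\rangle-\chi_x|+\sum_x|\langle\xi_x\xi_{x+1}\rangle|.\tag{22}$$

### B. Regularity of pair correlations

By a *field* we mean a continuous function $a(u,E)$ on $[0,1]\times\bar I$ which is uniformly Lipschitz in $u$ and satisfies $\mu_u(a)=0$. We write $a_x=a(u_x,E_x)$. The centred energy $\xi$ is a field.

For two fields put $K(x,y)=\langle a_xb_y\rangle$ for $x<y$, with $K=0$ if either site lies outside $1,\dots,L$.

We first show that if $f_x(E_{x-1},E_x)$ is uniformly bounded and $\nu(f_x)=0$, then

$$\sum_{x<y}\langle f_xb_y\rangle^2\lesssim Y^2.\tag{23}$$

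Decompose $\psi=\sum_k\psi_k$ according to the integer eigenvalues $k$ of ${\cal N}=\sum_x(1-\Pi_x)$. By (20), $\sum_k(1+k)\|\psi_k\|^2\lesssim Y$. Multiplication by $f_xb_y$ changes $k$ by at most 3.

Put $n=1-\Pi_{x-1}\Pi_x$, with $\Pi_0=1$, and $n'=1-\Pi_y$. As operators, $f_x=nf_x+(1-n)f_xn$, and likewise for $b_y$ with $n'$. Hence

$$|(\psi_k,f_xb_y\psi_l)|\lesssim\|nn'\psi_k\|\,\|\psi_l\|+\|n\psi_k\|\,\|n'\psi_l\|+(k\leftrightarrow l).$$

These projections commute, with $\sum_xn\le2{\cal N}$ and $\sum_yn'={\cal N}$. The $\ell^2$ norm of the right side over $(x,y)$ is therefore $\lesssim(k+l)\|\psi_k\|\|\psi_l\|$. Summing over $|k-l|\le3$ proves (23). In particular, for any field,

$$\Big\langle\Big(\sum_xv_xa_x\Big)^2\Big\rangle\lesssim Y|v|^2.\tag{24}$$

Next take $f=a_x-a_{x-1}$ and $Q=Q_{x-1,x}$. Up to $O(1/L)$, $f$ is antisymmetric in the two energies. Hence $LQf$ is bounded and centred, and (23) applies to it.

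For the remainder $f-Qf$, use (21) with $G=\sum_{y>x}v_yb_y$, apply (24), and optimize over $v$. This gives $\sum_{y>x}\langle(f-Qf)b_y\rangle^2\lesssim YD_{x-1}$. At $x=1$ use $f=a_1$ and $Q=\Pi_1$. Treating $y$ in the same way, we obtain

$$\sum_{x<y}\Big(|K(x,y)-K(x-1,y)|^2+|K(x,y+1)-K(x,y)|^2\Big)\lesssim Y^2/L^2.\tag{25}$$

Let $\ell=\lfloor\epsilon L\rfloor$, and let $\bar K(x)$ be the average of $K(x-i,x+1+j)$ over $0\le i,j<\ell$. Join $(x,x+1)$ to $(x-i,x+1+j)$ by at most $2\ell$ steps, each moving away from the diagonal. The translates of this path for different $x$ share no step. Two applications of the Cauchy–Schwarz inequality and (25) give

$$\sum_{x=1}^{L-1}|K(x,x+1)-\bar K(x)|\lesssim\sqrt\epsilon\;Y.\tag{26}$$

### C. Energy fluctuations

Let $v(t)=e^{tM}v$. By (18), $v(t-s)\cdot\xi(s)$ is a martingale in $s\in[0,t]$ for the stationary process. Its jumps are $O(|v|)$. Its predictable quadratic variation is at most a constant times $\int_0^\infty\sum_x m_x(\nabla_xv(t))^2dt=|v|^2/2$. Its initial value vanishes as $t\to\infty$.

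Burkholder's inequality bounds the fourth moment by the mean square of the predictable variation plus the fourth moment of the largest jump. This inequality and the martingale isometry give

$$\langle(v\cdot\xi)^4\rangle\lesssim|v|^4,\tag{27}$$

$$\langle(v\cdot\xi)(v'\cdot\xi)\rangle=\int_0^\infty dt\sum_{x=0}^L\Gamma_x\sigma_x\,\nabla_xv(t)\,\nabla_xv'(t).\tag{28}$$

Here $\sigma_x$ is the stationary mean square of the energy moved in one jump on bond $x$.

### D. Large deviations from the profile

For an interval $\Lambda$ of sites, write $b(\Lambda)=L^{-1}\sum_{x\in\Lambda}b_x$. We show that for each field $b$ and each $\delta>0$, uniformly in $\Lambda$,

$${\rm Prob}\,(|b(\Lambda)|>\delta)=o(Y/L).\tag{29}$$

The microcanonical operator $P$ of a pair preserves continuity on $\bar I^2$. Choose a dense sequence $f_1,f_2,\dots$ in $C(\bar I^2)$. For $u\in[0,1]$ and a probability law $\pi$ on $\bar I$, put

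$$z_0=\pi(\xi(u,\cdot)),\qquad z_i=(\pi\otimes\pi)(f_i-Pf_i).$$

We claim that all the $z_i$ vanish only if $\pi=\mu_u$. If they vanish, $\pi\otimes\pi$ is invariant under $P$, and the mean of $\pi$ lies in $I$. An atom at an edge $E_*$ would give mass to $\{E_*\}\times(\bar I\setminus\{E_*\})$, a set which $P$ never reaches. So $\pi$ lives on $I$.

Invariance then gives $\pi=\phi\rho\,dE$, with $\phi(E)\phi(E')$ a function of $E+E'$. As distributions, $\phi'\otimes\phi=\phi\otimes\phi'$. Hence $\phi$ is an exponential, and the mean fixes $\pi=\mu_u$.

The pairs $(u,\pi)$ with $|\pi(b(u,\cdot))|\ge\delta/4$ form a weakly compact set. On it, finitely many of the $z_i$ already have no common zero. For some $r$ we therefore have, for all $(u,\pi)$,

$$|\pi(b(u,\cdot))|\le\delta/4+C_\delta\sum_{i\le r}z_i^4 .$$

Divide the chain into $n$ blocks $B$, each of length $\ell=L/n+O(1)$. Let $D_B$ be the sum of $D_x$ over the bonds inside $B$. Apply the last inequality to the empirical law of each block. Up to $O(1/n+1/\ell)$, the $z_i$ become

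$$Z_0=\frac1\ell\sum_{x\in B}\xi_x,\qquad Z_i=\frac1{\ell^2}\sum_{x\ne y\in B}(1-Q_{xy})f_i(E_x,E_y).$$

The interval $\Lambda$ is a union of blocks apart from $O(\ell)$ sites. For large $n$ and then large $L$,

$$|b(\Lambda)|\le\frac\delta2+\frac{C'_\delta}n\sum_B\sum_{i\le r}Z_i^4,$$

with $C'_\delta$ independent of $n$.

By (27), $\langle Z_0^4\rangle\lesssim\ell^{-2}$. For $Z=Z_i$ with $i\geq1$, expand one factor of $Z^4$ as a sum over $x,y$. In the other three factors, delete the terms containing $E_x$ or $E_y$. This changes each of them by $O(1/\ell)$. Equations (20) and (21) then give

$$\langle Z^4\rangle\lesssim\big(\sqrt{\ell D_B}+\ell^{-1}\big)\big(\langle Z^4\rangle+\ell^{-4}\big)^{1/2},$$

so that $\langle Z^4\rangle\lesssim\ell D_B+\ell^{-2}$. By Markov's inequality, the probability in (29) is at most $C''_\delta\,[Y/(n^2L)+n^2/L^2]$. Letting $L\to\infty$ and then $n\to\infty$ proves (29).

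### E. Elimination of the non-conserved fields

Call a field *neutral* if $\mu_u(a\xi)=0$ for all $u$. Every field is a neutral field plus $\xi\,\mu_u(a\xi)/\chi(u)$.

Let $a$ be neutral, and write $\mu_u(E)$ for the canonical density. Fix a smooth function $V$ with compact support in $I$ and $\int V=1$. In the manner of Stein's integration by parts, define

$$U(u,E)=\int_{\inf I}^Ea\,\mu_u\,dE',\qquad a^*=\frac U{\mu_u},\qquad w=\frac V{\mu_u}-1,\qquad w^*=\frac{V'}{\mu_u}.$$

The functions $w$ and $w^*$ are fields. So is $a^*$: the function $U$ vanishes at both edges, (10) gives the required regularity, and $\mu_u(a^*)=-\mu_u(a\xi)=0$. For $x\neq y$,

$$f_{xy}\equiv a_x+a_xw_y-a_x^*w_y^*=\frac{(\partial_{E_x}-\partial_{E_y})\,[U(u_x,E_x)V(E_y)]}{\mu_{u_x}(E_x)\,\mu_{u_y}(E_y)},\qquad Q_{xy}f_{xy}=0.\tag{30}$$

The last equality holds because the numerator integrates to zero along each line of constant $E_x+E_y$.

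We deduce that, for any field $b$ and uniformly in disjoint intervals $\Lambda$ and $\Lambda'$,

$$\langle a(\Lambda)\,b(\Lambda')\rangle=o(Y/L).\tag{31}$$

Put $G=b(\Lambda')$, so that $\langle G^2\rangle\lesssim Y/L$ by (24). Use the $n$ blocks again, with bars for block averages. Averaging (30) over $x\ne y$ in a block $B\subset\Lambda$ gives

$$\bar a=\bar f-\bar a\,\bar w+\overline{a^*}\;\overline{w^*}+O(1/\ell).$$

Multiply by $G$ and sum over these blocks with weights $|B|/L$. There are four contributions to (31).

- By (20) and (21), the terms $\bar f$ give $\lesssim n^{-1}\sum_B\sqrt{\ell D_BY/L}\lesssim Y/(nL)$.
- For the products, split according to whether $|G|\le\delta$. By (24) and (29), they give $O(\delta nY/L)+o(Y/L)$.
- The term $O(1/\ell)$ gives $O(\ell^{-1}\sqrt{Y/L})=o(Y/L)$.
- By (24), the $O(\ell)$ remaining sites of $\Lambda$ give $O(Y/(L\sqrt n))$.

Letting $L\to\infty$, $\delta\to0$ and $n\to\infty$, in that order, proves (31).

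The average $\bar K(x)$ in (26) has the form $(L/\ell)^2\langle a(\Lambda)b(\Lambda')\rangle$ with $\ell=\lfloor\epsilon L\rfloor$. Since $\epsilon$ is arbitrary, (26) and (31) imply

$$\sum_x|\langle a_xb_{x+1}\rangle|=o(Y)\qquad\text{if $a$ or $b$ is neutral.}\tag{32}$$

### F. The first correction

Given $A$, the field $a=A-A_{eq}-A_{eq}'\,\xi$ is neutral. Since $\langle\xi_x\rangle=0$, we have $\langle a_x\rangle=\langle A(E_x)\rangle-A_{eq}(e_x)$. Differentiating the canonical law twice gives $\mu_u(a\xi^2)=\chi^2A_{eq}''$. Integration by parts then gives

$$\mu_u(a^*\xi)=-\tfrac12\chi^2A_{eq}'',\qquad\mu_u(w^*\xi)=-1 .$$

By (21) and (30),

$$\langle a_x\rangle=\langle a_x^*w^*_{x+1}\rangle-\langle a_xw_{x+1}\rangle+O(\sqrt{D_x})\qquad(x<L),$$

while $\langle a_L\rangle=O(\sqrt{D_L})$. The errors sum to $O(\sqrt{Y/L})$. By (32), only the components of $a^*$ and $w^*$ along $\xi$ contribute. Therefore

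$$\sum_{x<L}\Big|\langle a_x\rangle-\tfrac12A_{eq}''(e_x)\frac{\chi_x}{\chi_{x+1}}\langle\xi_x\xi_{x+1}\rangle\Big|=o(Y).\tag{33}$$

For the pair of fields $\xi,\xi$, (27) gives $|\bar K(x)|\lesssim1/(\epsilon L)$. Hence (26) gives $\sum_x|\langle\xi_x\xi_{x+1}\rangle|\lesssim\sqrt\epsilon\,Y+1/\epsilon$. Insert this bound, and (33) with $A=E^2$, into (22):

$$Y\lesssim\sqrt\epsilon\,Y+1/\epsilon+o(Y).$$

A small fixed $\epsilon$ shows that $Y$ is bounded, whatever the bath temperatures.

Now (20) gives $\|\psi-\Pi_x\psi\|\lesssim L^{-1/2}$ at every site. Applying (21) one site at a time proves the first assertion of Result 3.

It remains to evaluate $\langle\xi_x\xi_{x+1}\rangle$. Put $\chi_0=\chi_1$ and $\chi_{L+1}=\chi_L$. In equilibrium, $\sigma_x$ equals $\chi$ on a bulk bond and $2\chi$ on a bath bond. The local equilibrium just proved therefore gives

$$\Gamma_x\sigma_x=m_x(\chi_x+\chi_{x+1})+O(L^{-1/2}).$$

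Summation by parts in (18) gives

$$\sum_xm_x(\chi_x+\chi_{x+1})\nabla_xv\,\nabla_xv'=-\frac d{dt}\sum_x\chi_xv_xv_x'+\frac\Gamma2\sum_x(\chi_{x+1}+\chi_{x-1}-2\chi_x)\,v_xv_x' .$$

Take for $v(0)$ and $v'(0)$ the indicators of disjoint intervals $\Lambda$ and $\Lambda'$, and substitute in (28). The total derivative integrates to zero. The terms $x=1,L$ contribute $O(1)$, because $0\le v'_x\le1$ and $\int_0^\infty(\Gamma_-v_1+\Gamma_+v_L)\,dt=|\Lambda|$.

On the time scale $2L^2/\Gamma$, the killed walk converges to the diffusion with kernel $k_t$. The bound $|v(t)|\le e^{-Ct/L^2}|v|$, with $C>0$, controls large times. Thus, uniformly in the intervals,

$$L\,\langle\xi(\Lambda)\,\xi(\Lambda')\rangle=\int_{\Lambda/L}du\int_{\Lambda'/L}dv\;{\cal C}(u,v)+o(1).\tag{34}$$

The time integral in (11) is the Dirichlet Green function of the unit square, whose singularity is logarithmic. So ${\cal C}$ is continuous and vanishes on the boundary. Combining (34) with (26) and letting $\epsilon\to0$ gives

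$$\sum_{x<L}\Big|\langle\xi_x\xi_{x+1}\rangle-\frac{{\cal C}(u_x,u_x)}L\Big|\to0 .$$

Together with (33), this proves (12).

## VI. Conclusions

The band matrix variance used for the baths in [1], when applied to every bond of a chain, leads from the Schrödinger equation to Fourier's law with $\kappa=\Gamma c(T)/2$. The same model gives the curved profile and the boundary jumps. It also gives a violation of local equilibrium with a coefficient proportional to $L$. The reason is that a local observable responds, through $A''_{eq}$, to energy correlations which extend across the whole sample.

The limits were taken in a definite order: high level density, weak coupling, large baths, long time, and finally, for Result 3, large $L$. Fourier's law at fixed $\lambda$ is not proved here, and the proof of local equilibrium requires a bounded cell spectrum.
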